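\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin = 1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ts}{\mathsf{t}}

\begin{document}
\title[Uniform ergodicity of locally-balanced processes]{Sharp conditions for uniform ergodicity of locally-balanced Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livingstone, Vasdekis and Zanella gave a sufficient condition for the nearest-neighbour locally-balanced Markov jump process (LBMJP) on $\mathbb{N}$ to be uniformly ergodic. We prove a sufficient condition and a necessary condition on a general state space, and use them to find the threshold in every dimension. Let the balancing function grow like $s^a$, let the base kernel be a random walk on $\R^d$ or $\Z^d$ with bounded or log-concave increments, and let the target be $e^{-U}$, with $U$ convex and $\nabla U$ Lipschitz. Then the LBMJP is uniformly ergodic if $\liminf aU/I>1$ and is not if $\liminf aU/I<1$, where $I$ is the large deviation rate function of the base walk run in continuous time. We also treat non-smooth convex $U$, for which the sufficient constant for Gaussian increments grows by a factor $\sqrt d$ that cannot be reduced. For targets with smooth homothetic contours we prove a necessary and sufficient integral test, which also decides the critical case. We show that this test does not extend to all smooth log-concave targets.
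\end{abstract}

\maketitle

\section{Introduction}

A Markov process is uniformly ergodic if the time it needs to approach equilibrium is bounded over all starting points. For a sampler this is a strong form of robustness to initialisation, and on unbounded spaces it is unusual. The random walk Metropolis algorithm on $\R^d$ never has it \cite{MT}, and the Langevin diffusion with target $e^{-|x|^\nu}$ has it only for $\nu>2$ (see \cite{Mao} and \cite[Section 3.2]{LVZ}).

Locally-balanced Markov jump processes (LBMJPs) reweight the moves of a base kernel $\gamma$ by a balancing function $g$ of the Metropolis--Hastings ratio, so as to be reversible for a target $\pi$. They originate in \cite{Zanella,PG}, and their general theory is due to Livingstone, Vasdekis and Zanella \cite{LVZ}. A central result of that work, Theorem 3.1, is that the nearest-neighbour LBMJP on $\mathbb{N}$ is uniformly ergodic if $g$ grows at least like a power and $\log(\pi(n)/\pi(n+1))$ grows at least like a power of $n$. This covers $\pi(n)\propto e^{-n^\nu}$ for all $\nu>1$. The proof uses a recursion for birth--death processes, so it does not apply in higher dimensions or on continuous spaces.

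For birth--death processes an explicit criterion is classical \cite{Zhang,Mao}. We know of no result on uniform ergodicity of random walk LBMJPs on unbounded spaces beyond that setting, but two lines of work are close. Zhou \cite{Zhou} found the exact range of uniform ergodicity for a different jump process, importance-tempered Metropolis, with isotropic polynomial targets. Chen and Wang \cite{CW} studied non-local Schr\"odinger operators with infinitely many small jumps and light-tailed large jumps (see \cite{KL} for heavier tails). They showed that the potential $|x|^\theta$ gives intrinsic ultracontractivity exactly when $\theta>1$, and the scales $|x|\log|x|$ and $|x|\sqrt{\log|x|}$ appear in their ground state estimates. For $g(s)=\sqrt s$ a random walk LBMJP is also a ground state transform. Their results do not apply to it, since they require a transition density, and their hypotheses concern the Schr\"odinger potential rather than $\pi$.

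In this article we locate the threshold for uniform ergodicity in every dimension. Section \ref{sec:def} collects basic facts. Section \ref{sec:general} gives two tools that hold on any state space and for any non-decreasing $g$: a sufficient condition involving only downhill jumps, and an exponential moment bound that yields necessary conditions. Section \ref{sec:sharp} contains the main results. Theorem \ref{thm:threshold} gives the sharp threshold for log-concave targets $\pi\propto e^{-U}$, with no symmetry assumption. For smooth $U$ and $g(s)=\sqrt s$, for instance, the critical growth of $U(x)$ is
\[
\frac{\sqrt 8}{\sigma}\,|x|\sqrt{\log|x|}\quad\text{for }\gamma(x,\cdot)=\mathcal N(x,\sigma^2\mathrm{Id}),\qquad
2\|x\|_1\log\|x\|_1\quad\text{for the simple random walk on }\Z^d.
\]
Theorem \ref{thm:test} is a necessary and sufficient integral test for targets with smooth homothetic contours. Two counterexamples in Section \ref{sec:optimal} show that the assumptions on the shape of the target cannot be dropped. Section \ref{sec:discussion} discusses the small jump limit and what remains open. The longer proofs are deferred to Appendices \ref{app:threshold}--\ref{app:sectors}.

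\subsection{Notation}
We write $|x|$ for the Euclidean norm, $B(x,r)$ for the open ball, $u^+=\max(u,0)$, $\pi(f)=\int f\,d\pi$, $\operatorname{osc}f=\sup f-\inf f$ and $\|\mu-\pi\|_{TV}=\sup_A|\mu(A)-\pi(A)|$. For a convex function $V$ of one variable, $V'$ is the right derivative. The letters $c,C$ denote positive constants that may change from line to line. They may depend on $\pi,\gamma,g$ and on parameters that have been fixed, but not on the current state or scale.

\section{Definition and basic properties}\label{sec:def}

\subsection{Definition of the process}

Let $\pi$ be a probability measure and $\gamma$ a Markov kernel on a Polish space $E$. Put $m(dx,dy)=\pi(dx)\gamma(x,dy)$ and $m^*(dx,dy)=m(dy,dx)$. By \cite[Proposition 1]{Tierney} there is a symmetric set on which $m$ and $m^*$ are equivalent and off which they are mutually singular. On this set $\ts=dm^*/dm$ has a positive finite version with $\ts(y,x)=1/\ts(x,y)$, and off it we set $\ts=0$. In particular $\ts\, m\le m^*$. The following assumption is in force throughout.

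\begin{assumption}\label{ass:g}
The balancing function $g:(0,\infty)\to(0,\infty)$ is non-decreasing, with $g(1)=1$ and $g(s)=sg(1/s)$, and we set $g(0)=0$. The jump kernel
\[
J(x,dy)=g(\ts(x,y))\gamma(x,dy)
\]
has finite mass $\lambda(x)=J(x,E)$ for every $x$.
\end{assumption}

We write $G(u)=g(e^u)$. This function is non-decreasing, while $e^{-u}G(u)=G(-u)$ is non-increasing. Hence
\begin{equation}\label{eq:G}
G(u)\le\max(1,e^u),\qquad G(u+v)\le e^vG(u)\qquad(u\in\R,\ v\ge0).
\end{equation}

\begin{definition}[Locally-balanced Markov jump process]
The LBMJP $(Y_t)_{t\ge0}$ waits at $x$ for an exponential time of rate $\lambda(x)$ and then moves according to $\Gamma(x,\cdot)=J(x,\cdot)/\lambda(x)$. Its jump times are $T_1,T_2,\dots$, its successive states are $X_0,X_1,\dots$, and it is killed at $T_\infty=\sup_nT_n$.
\end{definition}

For bounded measurable $f$ and measurable $A$ we put
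\[
P_tf(x)=\E_x[f(Y_t);\,t<T_\infty],\quad Lf(x)=\int(f(y)-f(x))J(x,dy),\quad h_A=\inf\{t\ge0:Y_t\in A\}.
\]
We shall use the standard compensation formula: for $\phi\ge0$ and stopping times $\tau\le\tau'\le T_\infty$,
\begin{equation}\label{eq:comp}
\E_x\sum_{n:\,\tau<T_n\le\tau'}\phi(X_{n-1},X_n)=\E_x\int_\tau^{\tau'}\!\!\int\phi(Y_s,y)J(Y_s,dy)\,ds .
\end{equation}

\begin{definition}[Uniform ergodicity]
The process is uniformly ergodic if there are $c,C>0$ with $\|P_t(x,\cdot)-\pi\|_{TV}\le Ce^{-ct}$ for all $x\in E$ and $t\ge0$.
\end{definition}

\subsection{Non-explosivity and hitting times}

The next lemma is a version of \cite[Theorem 2.1(a),(b)]{LVZ} that needs no irreducibility.

\begin{lemma}\label{lem:wellposed}
The measure $\pi(dx)J(x,dy)$ is symmetric and $\pi(\lambda)\le2$. The process is $\pi$-reversible and is non-explosive from $\pi$-almost every state. It is also non-explosive from every $x$ with $J(x,\cdot)\ll\pi$.
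\end{lemma}

\begin{proof}
Symmetry follows from $g(s)=sg(1/s)$, and $\pi(\lambda)\le\int(1+\ts)\,dm\le2$ by \eqref{eq:G}. Under $\PP_\pi$, on the event that there are exactly $n$ jumps in $[0,t]$, the law of $(X_0,\dots,X_n)$ is
\[
\pi(dx_0)J(x_0,dx_1)\cdots J(x_{n-1},dx_n)\int_{s_i\geq 0,\ s_0+\dots+s_n=t}e^{-\sum_i\lambda(x_i)s_i}\,ds_1\cdots ds_n .
\]
This is invariant under reversal of the sequence. So $\pi(dx)P_t(x,dy)$ is symmetric, and $\pi P_t\le\pi$. By \eqref{eq:comp} the expected number of jumps in $[0,t]$ under $\PP_\pi$ is at most $2t$, which excludes explosion from almost every state. For the last claim, condition on the first jump.
\end{proof}

A set $A$ is \emph{small} if $P_T(x,\cdot)\ge\eta$ for all $x\in A$, for some $T>0$ and some non-zero measure $\eta$. The following facts are standard; compare \cite[Proposition 3.5]{LVZ}.

\begin{lemma}\label{lem:hit}
Suppose that the process is non-explosive from every state.
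\begin{enumerate}
\item[(i)] If it is uniformly ergodic and $\pi(A)>0$, then $\sup_x\E_x[h_A]<\infty$.
\item[(ii)] Let $A$ be a small set on which $\lambda$ is bounded. If $LF\le-c<0$ outside $A$ for some bounded $F\ge0$, then the process is uniformly ergodic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $T$ with $P_T(x,A)\ge\pi(A)/2$ for all $x$. Then $\E_x[h_A]\le2T/\pi(A)$.

(ii) The sequence $F(X_n)+c\sum_{i<n}1/\lambda(X_i)$, stopped on entering $A$, is a supermartingale. Hence $\E_x[h_A]\le M:=1+\sup F/c$. By Markov's inequality and the strong Markov property, $P_{2M}(x,A)\ge\frac12\exp(-2M\sup_A\lambda)$ for all $x$. So $E$ is small, which is Doeblin's condition.
\end{proof}

\subsection{Random walk base kernels}

Our explicit results concern the following setting.

\begin{assumption}\label{ass:rw}
The space $E$ is $\R^d$ or $\Z^d$, and $\pi$ has density proportional to $e^{-U}$, where $U\ge0$ is locally bounded. The measure $\gamma(x,\cdot)$ is the law of $x+Z$, where $Z$ and $-Z$ have the same law. If $E=\R^d$, then $Z$ has a density $q$ that is bounded away from zero near the origin. If $E=\Z^d$, then the support of $Z$ generates $\Z^d$.
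\end{assumption}

In this setting $J(x,dy)=G(U(x)-U(y))\gamma(x,dy)$.

\begin{lemma}\label{lem:rw}
Under Assumption \ref{ass:rw} the process is non-explosive from every state, $\lambda$ is locally bounded, and bounded sets are small.
\end{lemma}

\begin{proof}
We have $\lambda\le e^U$ and $J(x,\cdot)\ll\pi$. On $\Z^d$ finite sets are small by irreducibility. On $\R^d$, fix $R>0$. For some $\delta\in(0,1)$ we have $J(x,dy)\ge c\,dy$ whenever $x,y\in B(0,R+1)$ and $|x-y|<\delta$. Let $|x|<R$ and $n=\lceil2R/\delta\rceil$. Paths with exactly $n$ jumps in $[0,1]$ and with $|X_i-(1-i/n)x|<\delta/4$ for all $i\le n$ give $P_1(x,dy)\ge c\,dy$ on $B(0,\delta/4)$.
\end{proof}

\section{Mixing properties on a general state space}\label{sec:general}

\subsection{A sufficient condition}

Jumps with $\ts\le1$ occur at total rate at most one. A bounded Lyapunov function therefore hardly feels them in the tails, however large they are.

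\begin{theorem}[Downhill criterion]\label{thm:suff}
Suppose that the process is non-explosive from every state. Let $W:E\to[0,\infty)$ be measurable and such that each set $\{W\le w\}$ is small, with $\lambda$ bounded on it. Let $b:[0,\infty)\to(0,\infty)$ be non-decreasing with $\int_0^\infty dw/b(w)<\infty$. Suppose that, whenever $W(x)$ is large enough,
\begin{enumerate}
\item[(a)] $\ts(x,y)\le1$ for all $y$ with $W(y)>W(x)$, and
\item[(b)] $\int(W(x)-W(y))^+J(x,dy)\ge b(W(x))$.
\end{enumerate}
Then the LBMJP is uniformly ergodic.
\end{theorem}

\begin{proof}
Let $F(x)=\int_0^{W(x)}dw/b(w)$. If $W(y)\le W(x)$, then $F(x)-F(y)\ge(W(x)-W(y))/b(W(x))$. By (b), these jumps contribute at most $-1$ to $LF(x)$. By (a), the other jumps contribute at most $\int_{W(x)}^\infty dw/b(w)$. So $LF\le-1/2$ where $W$ is large, and Lemma \ref{lem:hit}(ii) applies.
\end{proof}

\begin{remark}
Under Assumption \ref{ass:rw}, only (b) needs checking if $W$ has bounded sublevel sets and $U$ is a non-decreasing function of $W$. Bounded Lyapunov functions are the usual route to uniform ergodicity \cite{ST,Zhou}, and the condition on $b$ is familiar from criteria for coming down from infinity \cite{Schweinsberg}.
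\end{remark}

\subsubsection{Example 1: Simple random walk}

We first record the exact form of \cite[Theorem 3.1]{LVZ}. This case is elementary and can also be derived from \cite{Zhang,Mao}. The series below appears in \cite[Appendix B]{LVZ}, where its convergence is shown to be necessary for bounded hitting times, and sufficient under further hypotheses.

\begin{proposition}
Let $E=\{0,1,2,\dots\}$ with $\pi(n)>0$ for all $n$, and let $\gamma(n,\cdot)=\frac12(\delta_{(n-1)^+}+\delta_{n+1})$. The LBMJP is uniformly ergodic if and only if
\[
\sum_{n\ge1}\frac1{g(\pi(n-1)/\pi(n))}<\infty .
\]
\end{proposition}

\begin{proof}
Put $a_n=2/g(\pi(n-1)/\pi(n))$ and $F(n)=a_1+\dots+a_n$. To reach $0$ from $n$ the process must make each jump $i\to i-1$ with $1\le i\le n$. Applying \eqref{eq:comp} with $\phi(i,i-1)=a_i$ and $\phi=0$ otherwise gives $\E_n[h_{\{0\}}]\ge F(n)$, which proves necessity. If $F$ is bounded, then $a_n\to0$, so $\pi(n+1)/\pi(n)\to0$. The balancing identity gives $LF(n)=-1+\pi(n+1)/\pi(n)$ for $n\geq 1$, and Lemma \ref{lem:hit}(ii) applies.
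\end{proof}

\subsubsection{Example 2: Non-convex potentials}

The next result needs no convexity, symmetry or curvature condition on the target.

\begin{corollary}\label{cor:nonconvex}
Let Assumption \ref{ass:rw} hold with $E=\R^d$, and let $g(s)\ge cs^a$ for $s\ge1$ and some $a>0$. Suppose that $U\in C^1$, that $\nabla U$ grows at most polynomially, and that $U(x)\to\infty$ and $|\nabla U(x)|/\log|x|\to\infty$ as $|x|\to\infty$. Then the LBMJP is uniformly ergodic.
\end{corollary}

\begin{proof}
Let $q\ge c$ on $B(0,2\delta)$, and let $|\nabla U(x)|\le C(1+|x|)^p$ with $p\ge1$. Take $|x|$ large and let $\mu$ be the minimum of $|\nabla U|$ on the closed ball of radius $\delta$ about $x$. The function $U(y)+\mu|y-x|/2$ has no interior minimum on this ball, since $|\nabla U|\le\mu/2$ at such a point. So there is $y_0$ with $|y_0-x|=\delta$ and $U(y_0)\le U(x)-\mu\delta/2$. On $B(y_0,|x|^{-p})$ we have $U\le U(y_0)+C$. Therefore
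\[
\int(U(x)-U(y))^+J(x,dy)\ge c|x|^{-pd}e^{a\mu\delta/2}.
\]
The right side eventually exceeds any power of $|x|$, and hence exceeds $(1+U(x))^2$. Apply Theorem \ref{thm:suff} with $W=U$.
\end{proof}

This covers $U(x)=|x|^\nu$ for all $\nu>1$ and all $d$. It also covers $U(x)=x_1^2+x_1^2x_2^2+x_2^2$, for which random walk Metropolis is not even geometrically ergodic \cite{JH}.

\subsection{A necessary condition}

For bounded measurable $\psi:E\to\R$ define
\[
\mathcal H(\psi)=\sup_x\int\kappa\big(|\psi(y)-\psi(x)|\big)\gamma(x,dy),\qquad\text{where }\kappa(s)=\min(s,s^2/4)\,G(s).
\]
This quantity depends on $g$ and $\gamma$ but not on $\pi$. It nevertheless limits the speed of the process, however large the jump rates are.

\begin{theorem}[Exponential moment bound]\label{thm:nec}
For every LBMJP, every bounded measurable $\psi$ and every $t\ge0$,
\begin{equation}\label{eq:moment}
\log\pi\big(e^{\psi-P_t\psi}\big)\le t\,\mathcal H(\psi).
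\end{equation}
Consequently, if $\sup_x\|P_t(x,\cdot)-\pi\|_{TV}\le\epsilon$, then
\begin{equation}\label{eq:conc}
\log\pi\big(e^{\psi-\pi(\psi)}\big)\le t\,\mathcal H(\psi)+\epsilon\operatorname{osc}\psi .
\end{equation}
\end{theorem}

Differentiating an exponentially weighted integral along the semigroup is the idea behind Davies' method for heat kernel bounds \cite{Davies}. Here local balance removes $\pi$ from the resulting estimate, through \eqref{eq:key} below.

\begin{proof}
For $s\ge0$ and $v\ge0$ we have
\begin{equation}\label{eq:key}
g(s)\le G(v)\,(e^{-v}+s).
\end{equation}
Indeed, if $s\le e^{-v}$ then $g(s)\le G(-v)=e^{-v}G(v)$, and otherwise $g(s)=sg(1/s)\le sG(v)$.

Put $f=P_t\psi$, $u=\psi-f$ and $M(t)=\pi(e^u)$. Conditioning on the first jump gives
\[
P_t\psi(x)=e^{-\lambda(x)t}\psi(x)+\int_0^te^{-\lambda(x)(t-s)}\int P_s\psi(y)J(x,dy)\,ds .
\]
So $t\mapsto P_t\psi(x)$ is $C^1$ with derivative $Lf(x)$. Since $|Lf|\le2\|\psi\|_\infty\lambda$ and $\pi(\lambda)\le2$, we may differentiate $M$ under the integral. By the symmetry in Lemma \ref{lem:wellposed},
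\[
M'(t)=-\pi(e^uLf)=\iint_{u(y)>u(x)}\big(e^{u(y)}-e^{u(x)}\big)\big(f(y)-f(x)\big)\,g(\ts(x,y))\,m(dx,dy).
\]
Write $v=u(y)-u(x)>0$ and $\Delta=\psi(y)-\psi(x)$. The integrand is $(1-e^{-v})(\Delta-v)e^{u(y)}g(\ts(x,y))$, which can be positive only if $v<\Delta$. In that case $(1-e^{-v})(\Delta-v)G(v)\le\kappa(\Delta)$. So \eqref{eq:key} gives
\[
M'(t)\le\iint_{\Delta>0}\kappa(\Delta)\big(e^{u(x)}+\ts(x,y)e^{u(y)}\big)\,m(dx,dy).
\]
In the second term use $\ts\,m\le m^*$ and exchange $x$ and $y$. This yields
\[
M'(t)\le\iint\kappa(|\Delta|)\,e^{u(x)}\,m(dx,dy)\le\mathcal H(\psi)M(t).
\]
Since $M(0)=1$, \eqref{eq:moment} follows. For \eqref{eq:conc}, note that $P_t\psi\le\pi(\psi)+\epsilon\operatorname{osc}\psi$ holds $\pi$-almost everywhere.
\end{proof}

\section{Sharp thresholds for random walk kernels}\label{sec:sharp}

\subsection{Log-concave targets}

Under Assumption \ref{ass:rw} let $\Lambda(\theta)=\E[e^{\theta\cdot Z}]$, and for $k\ge1$ define
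\[
I_k(x)=\sup_{\theta\in\R^d}\big\{\theta\cdot x-\Lambda(\theta)^{1/k}\big\}.
\]
Thus $I_1+1$ is the Cram\'er rate function of the walk that makes $\gamma$-jumps at rate one. If $\Lambda$ is finite near the origin, then $I_k(x)\ge c|x|-C$. If it is finite everywhere, then $I_k(x)/|x|\to\infty$. We begin with a necessary condition that makes no assumption on the shape of the target.

\begin{proposition}[Necessary tail decay]\label{prop:tail}
Let Assumption \ref{ass:rw} hold with $\Lambda$ finite near the origin. Let $a\in(0,1]$ satisfy $\limsup_{s\to\infty}\log g(s)/\log s\le a$; the value $a=1$ is always allowed. If the LBMJP is uniformly ergodic, then
\[
\liminf_{x\in E,\ |x|\to\infty}\frac{-a\log\pi(B(x,1))}{I_1(x)}\ge1 .
\]
\end{proposition}

\begin{proof}
Fix $\epsilon\in(0,1/2)$ and put $\rho=1-\epsilon$. Fix $t$ such that \eqref{eq:conc} holds, and $R$ such that $\pi(|y|>R)\le\epsilon$. Given $x$ and $\theta$ with $\theta\cdot x>0$, let
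\[
\eta=\rho^2\theta/a,\qquad\psi(y)=\min\{(\eta\cdot y)^+,\eta\cdot x\}.
\]
We have $\kappa(s)\le Ce^{as/\rho}$. So, by symmetry of $Z$ and Jensen's inequality, $\mathcal H(\psi)\le C\E[e^{\rho|\theta\cdot Z|}]\le C\Lambda(\theta)^\rho$. Moreover $\operatorname{osc}\psi\le\eta\cdot x$, $\pi(\psi)\le R|\eta|+\epsilon\,\eta\cdot x$, and $\psi\ge\eta\cdot x-|\eta|$ on $B(x,1)$. With $\alpha=(1-2\epsilon)\rho^2/a$, inequality \eqref{eq:conc} gives
\[
-\log\pi(B(x,1))\ge\alpha\,\theta\cdot x-C|\theta|-C\Lambda(\theta)^\rho\ge\alpha\big(\theta\cdot x-\Lambda(\theta)\big)-C .
\]
The last step uses $\rho<1$ and $\Lambda(\theta)=\E[\cosh(\theta\cdot Z)]\ge c|\theta|^2$. The final bound is trivial when $\theta\cdot x\le0$. Taking the supremum over $\theta$ gives $-\log\pi(B(x,1))\ge\alpha I_1(x)-C$. Now let $|x|\to\infty$ and then $\epsilon\to0$.
\end{proof}

For smooth log-concave targets the constant in Proposition \ref{prop:tail} is exact.

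\begin{assumption}\label{ass:convex}
The potential $U$ is the restriction to $E$ of a convex function $U:\R^d\to[0,\infty)$ that tends to infinity as $|x|\to\infty$. The increment $Z$ is bounded or has a log-concave density. Finally, $\log g(s)/\log s\to a\in(0,1]$ as $s\to\infty$.
\end{assumption}

\begin{theorem}[Sharp threshold]\label{thm:threshold}
Let Assumptions \ref{ass:rw} and \ref{ass:convex} hold, and put
\[
\ell_k=\liminf_{x\in E,\ |x|\to\infty}\frac{aU(x)}{I_k(x)} .
\]
\begin{enumerate}
\item[(a)] If $\ell_1<1$, the LBMJP is not uniformly ergodic.
\item[(b)] If $\ell_1>1$ and $U$ has a Lipschitz gradient, the LBMJP is uniformly ergodic.
\item[(c)] If $\ell_d>1$ and $Z$ has a log-concave density, the LBMJP is uniformly ergodic, with no smoothness assumption on $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix \ref{app:threshold}.
\end{proof}

\begin{remark}
If $Z\sim\mathcal N(0,\Sigma)$ and $\|x\|=|\Sigma^{-1/2}x|$, then
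\[
I_k(x)=\sup_{s\ge0}\big\{s\|x\|-e^{s^2/(2k)}\big\}\sim\|x\|\sqrt{2k\log\|x\|}.
\]
If $Z$ is bounded, let $\|\cdot\|$ be the norm whose unit ball is the convex hull of its support. Then $\log\Lambda(\theta)$ is asymptotic to the dual norm of $\theta$, so $I_k(x)\sim k\|x\|\log\|x\|$. If $q(z)\propto e^{-|z|}$, then $I_k(x)\sim|x|$, so even targets with exponential tails can give uniform ergodicity.
\end{remark}

\subsection{An exact integral test}

Theorem \ref{thm:threshold} does not decide the case $\ell_1=1$. We now remove this gap when the contours of the target are dilates of one smooth star-shaped surface.

\begin{assumption}\label{ass:homothetic}
The state space is $\R^d$, and the following hold.
\begin{enumerate}
\item $U(x)=V(N(x))$, where $V:[0,\infty)\to[0,\infty)$ is convex, non-decreasing and unbounded, and $N$ is positively homogeneous of degree one and $C^2$ away from the origin, with $\min_{|x|=1}N(x)=1$.
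\item Either $Z\sim\mathcal N(0,\sigma^2\mathrm{Id})$, or $Z$ is bounded and its law is invariant under orthogonal maps.
\item $g(s)\ge c(\log s)^6$ for $s\ge1$.
\end{enumerate}
\end{assumption}

\begin{remark}
The normalisation of $N$ means that $V(r)=\min_{|x|=r}U(x)$. Condition (1) includes all elliptically contoured log-concave targets centred at the origin with full support, and $N$ need not be convex. The class is stable under linear changes of variable, so Gaussian increments with any non-singular covariance are covered. Condition (3) is weaker than the power growth assumed in \cite{LVZ}. We have not optimised the exponent $6$.
\end{remark}

\begin{theorem}[Integral test]\label{thm:test}
Let Assumptions \ref{ass:rw} and \ref{ass:homothetic} hold. Let $Z_1$ be the first coordinate of $Z$, and put $\beta(\theta)=\E[Z_1^+\,g(e^{\theta Z_1})]$. The LBMJP is uniformly ergodic if and only if
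\begin{equation}\label{eq:test}
\int_1^\infty\frac{dr}{\beta(V'(r))}<\infty .
\end{equation}
\end{theorem}

\begin{proof}
See Appendix \ref{app:test}.
\end{proof}

For example, take Gaussian increments and $g(s)=s^a$ for $s\ge1$. Then $\beta(\theta)$ is of order $\theta e^{a^2\sigma^2\theta^2/2}$ for $\theta\ge1$. If $a^2\sigma^2V'(r)^2/2=\log r+\nu\log\log r$ for large $r$, then $\ell_1=1$ for every $\nu$, and the process is uniformly ergodic exactly when $\nu>1/2$.

\subsection{Optimality}\label{sec:optimal}

One might hope that $\ell_1>1$ suffices without smoothness. One might also hope that \eqref{eq:test}, with $V(r)=\min_{|x|=r}U(x)$, characterises uniform ergodicity for every log-concave target, or at least for every smooth one. All of these statements are false.

\begin{proposition}[The index $d$ is optimal]\label{prop:ridge}
Let $d\ge2$, $Z\sim\mathcal N(0,\mathrm{Id})$ and $g(s)=\sqrt s$. For each $c_0\in(0,\sqrt{8d})$ there is a convex $U:\R^d\to[0,\infty)$ with
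\[
\liminf_{|x|\to\infty}\frac{U(x)}{|x|\sqrt{\log|x|}}=c_0
\]
for which the LBMJP is not uniformly ergodic.
\end{proposition}

\begin{proof}
See Appendix \ref{app:ridge}.
\end{proof}

Here $\ell_k=c_0/\sqrt{8k}$. So $\ell_d$ in Theorem \ref{thm:threshold}(c) cannot be replaced by $\ell_k$ for any $k<d$.

\begin{proposition}[The radial profile does not decide the critical case]\label{prop:sectors}
Let $Z$ be uniform on the unit disc of $\R^2$, and let $g(s)=\sqrt s$. There are two convex potentials with Lipschitz gradients and the same profile $r\mapsto\min_{|x|=r}U(x)$, such that the LBMJP is uniformly ergodic for one and not for the other.
\end{proposition}

\begin{proof}
See Appendix \ref{app:sectors}.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{The small jump limit}

Let $U(x)=|x|^\nu$ with $1<\nu<2$, let $Z\sim\mathcal N(0,\sigma^2\mathrm{Id})$, and let $g$ grow like a power. By Corollary \ref{cor:nonconvex} the LBMJP is uniformly ergodic for each $\sigma>0$, although the Langevin diffusion is not. Theorem \ref{thm:nec} quantifies the loss of uniformity as $\sigma\to0$.

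Take $\psi(x)=\sigma^{-1}\min(|x|,r)$ with $r^{\nu-1}=1/(2\sigma)$. Then $\mathcal H(\psi)\le C$ and $\pi(\psi)\le C/\sigma$, with $C$ independent of $\sigma$. Also $\log\pi(|x|\ge r)\sim-r/(2\sigma)$. By \eqref{eq:conc}, for small $\sigma$ the worst-case distance to $\pi$ can fall to $1/4$ only after a time $t\ge cr/\sigma$. On the diffusive time scale of \cite[Theorem 4.1]{LVZ}, this reads
\[
\sigma^2t\ge c\,\sigma^{-(2-\nu)/(\nu-1)}.
\]

\subsection{Remaining questions}

We have no explicit necessary and sufficient condition that covers every log-concave target. Outside Assumption \ref{ass:homothetic}, Theorem \ref{thm:threshold} leaves open the case $\ell_1=1$, and non-smooth potentials with $\ell_1>1$ to which part (c) does not apply. The examples of Section \ref{sec:optimal} show that a criterion for these cases must use more than the radial profile of $U$. Our results also concern continuous time. They give no bound, uniform in the starting point, on the number of jumps that must be simulated.

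\begin{thebibliography}{99}

\bibitem{CW} X. Chen and J. Wang. Intrinsic ultracontractivity of Feynman--Kac semigroups for symmetric jump processes. \emph{J. Funct. Anal.} 270, 2016. arXiv:1403.3486.

\bibitem{Davies} E. B. Davies. Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.} 109:319--333, 1987.

\bibitem{JH} S. F. Jarner and E. Hansen. Geometric ergodicity of Metropolis algorithms. \emph{Stochastic Process. Appl.} 85:341--361, 2000.

\bibitem{KL} K. Kaleta and J. L\H{o}rinczi. Pointwise eigenfunction estimates and intrinsic ultracontractivity-type properties of Feynman--Kac semigroups for a class of L\'evy processes. \emph{Ann. Probab.} 43, 2015. arXiv:1209.4220.

\bibitem{LVZ} S. Livingstone, G. Vasdekis and G. Zanella. Foundations of locally-balanced Markov processes. arXiv:2504.13322, 2025.

\bibitem{Mao} Y.-H. Mao. Strong ergodicity for Markov processes by coupling methods. \emph{J. Appl. Probab.} 39:839--852, 2002.

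\bibitem{MT} K. L. Mengersen and R. L. Tweedie. Rates of convergence of the Hastings and Metropolis algorithms. \emph{Ann. Statist.} 24:101--121, 1996.

\bibitem{PG} S. Power and J. V. Goldman. Accelerated sampling on discrete spaces with non-reversible Markov processes. arXiv:1912.04681, 2019.

\bibitem{Schweinsberg} J. Schweinsberg. A necessary and sufficient condition for the $\Lambda$-coalescent to come down from infinity. \emph{Electron. Commun. Probab.} 5:1--11, 2000.

\bibitem{ST} O. Stramer and R. L. Tweedie. Langevin-type models I: Diffusions with given stationary distributions and their discretizations. \emph{Methodol. Comput. Appl. Probab.} 1:283--306, 1999.

\bibitem{Tierney} L. Tierney. A note on Metropolis--Hastings kernels for general state spaces. \emph{Ann. Appl. Probab.} 8:1--9, 1998.

\bibitem{Zanella} G. Zanella. Informed proposals for local MCMC in discrete spaces. \emph{J. Amer. Statist. Assoc.} 115:852--865, 2020.

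\bibitem{Zhang} Y.-H. Zhang. Strong ergodicity for single-birth processes. \emph{J. Appl. Probab.} 38:270--277, 2001.

\bibitem{Zhou} Q. Zhou. Uniform ergodicity and spectral gap of importance-tempered MCMC with heavy-tailed targets. arXiv:2506.19186, revised 2026.

\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thm:threshold}}\label{app:threshold}

\subsection*{Part (a)}
On $\Z^d$ we have $\pi(B(x,1))\ge ce^{-U(x)}$. On $\R^d$ put $\zeta=1/(1+|x|)$. The ball $(1-\zeta)x+\zeta B(0,1)$ lies in $B(x,1)$, and $U\le U(x)+C$ on it by convexity. In both cases
\[
-\log\pi(B(x,1))\le U(x)+d\log(1+|x|)+C .
\]
Since $I_1(x)\ge c|x|-C$, Proposition \ref{prop:tail} shows that uniform ergodicity implies $\ell_1\ge1$.

\subsection*{Parts (b) and (c)}
Let $k=1$ in (b) and $k=d$ in (c). Throughout, $|x|$ is large and $u=U(x)$. Since $U$ is convex and tends to infinity, $|x|\le Cu$. Since $\ell_k>1$, we can fix $0<\alpha_1<\alpha_2<\alpha_3<\alpha_4<a$ with
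\[
I_k(x)\le\alpha_1u,\qquad G(s)\ge ce^{\alpha_4s}\quad(s\ge0).
\]
By Theorem \ref{thm:suff} with $W=U$, it suffices to find $p>1$ such that
\begin{equation}\label{eq:goal}
J\big(x,\{U\le u-1\}\big)\ge cu^p .
\end{equation}

\emph{Bounded increments, Lipschitz gradient.} Let $\theta=\nabla U(x)$. Convexity gives $\theta\cdot x\ge u-U(0)$, so
\[
\Lambda(\alpha_2\theta)\ge\alpha_2\,\theta\cdot x-I_1(x)\ge cu .
\]
By Jensen's inequality, $\Lambda(\alpha_4\theta)\ge cu^{\alpha_4/\alpha_2}$. Also $u-U(x-Z)\ge\theta\cdot Z-C_0$ for a constant $C_0$. So the left side of \eqref{eq:goal} is at least
\[
c\,\E\big[e^{\alpha_4\theta\cdot Z};\ \theta\cdot Z\ge C_0+1\big]\ge c\Lambda(\alpha_4\theta)-C ,
\]
and \eqref{eq:goal} holds with $p=\alpha_4/\alpha_2$.

\emph{Log-concave increments.} Write $q=q(0)e^{-Q}$. Here $Q:\R^d\to[0,\infty]$ is even and convex, is continuous at the origin with $Q(0)=0$, and satisfies $\int e^{-\epsilon Q}<\infty$ for all $\epsilon>0$. Put $\rho=\alpha_2/\alpha_3$ and fix $k'\in(k,k/\rho)$. We claim that there is $\xi\in[0,1]$, depending on $x$, with
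\begin{equation}\label{eq:xi}
\alpha_4\xi u-Q(\xi x)\ge k'\log u .
\end{equation}

Suppose that $\alpha_3\xi u\le Q(\xi x)+k'\log u$ for all $\xi\ge0$, and hence for all $\xi\in\R$. By the Hahn--Banach theorem there is $\theta$ with $\theta\cdot x=\alpha_3u$ and $\theta\cdot z\le Q(z)+k'\log u$ for all $z$. Then
\[
\Lambda(\rho\theta)\le q(0)\,u^{\rho k'}\int e^{-(1-\rho)Q},\qquad\text{so}\qquad I_k(x)\ge\alpha_2u-Cu^{\rho k'/k}.
\]
For large $u$ this contradicts $I_k(x)\le\alpha_1u$. So $\alpha_3\xi u-Q(\xi x)>k'\log u$ for some $\xi\ge0$. If $\xi\le1$, this gives \eqref{eq:xi}. If $\xi>1$, then $Q(x)\le Q(\xi x)/\xi\le\alpha_3u$, and \eqref{eq:xi} holds with $\xi=1$.

Fix $\epsilon>0$ with $(1-\epsilon)k'>k$, and $\delta>0$ with $Q\le1$ on $B(0,\delta/\epsilon)$. Put $\eta=(1-\epsilon)\xi$ and $x'=(1-\eta)x$. By convexity of $Q$,
\begin{equation}\label{eq:Q}
Q(x-y)\le(1-\epsilon)Q(\xi x)+1\qquad\text{for }y\in B(x',\delta).
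\end{equation}
We next find $S\subset B(x',\delta)$, of volume at least $cu^{1-k}$, on which $U\le(1-\eta)u+C$.

In case (b), take the half-ball on which $\nabla U(x')\cdot(y-x')\le0$. There $U(y)\le U(x')+C$, and $U(x')\le(1-\eta)u+U(0)$ by convexity.

In case (c), let $D$ be the convex hull of $B(0,1)\cup\{x\}$. It has volume at least $c|x|$, and $U\le u$ on it. Put $\zeta=\delta/(3|x|)\le\epsilon$ and $S=x'+\zeta(D-x)\subset B(x',\delta)$. The volume of $S$ is at least $c|x|^{1-d}\ge cu^{1-d}$. Each $y\in S$ is a convex combination $(1-\eta-\zeta)x+\zeta w+\eta\cdot0$ with $w\in D$, so $U(y)\le(1-\eta)u+U(0)$.

By \eqref{eq:xi}, $\eta u\to\infty$, so $U\le u-1$ on $S$. By \eqref{eq:xi} and \eqref{eq:Q},
\[
J(x,S)\ge cu^{1-k}\exp\big\{(1-\epsilon)(\alpha_4\xi u-Q(\xi x))\big\}\ge cu^{1-k+(1-\epsilon)k'} .
\]
The exponent exceeds one, which proves \eqref{eq:goal}. \qed

\section{Proof of Theorem \ref{thm:test}}\label{app:test}

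Let $K\ge1$ be a Lipschitz constant for $N$. Then $|x|\le N(x)\le K|x|$, and Euler's identity gives $|\nabla N(x)|\ge N(x)/|x|\ge1$. Fix $\delta\in(0,1)$ with $\PP(Z_1\ge2\delta)>0$. On $[0,\infty)$ the function $\beta$ is finite, positive and non-decreasing, and $\beta(\theta)\ge cG(2\delta\theta)\ge c\theta^6$. Since $G$ is non-decreasing,
\begin{equation}\label{eq:beta}
\beta(\theta)\le\E[(1+Z_1^+)G(\theta Z_1)]\le C\,\E[Z_1G(\theta Z_1);\,Z_1\ge2\delta]\le C\beta(\theta)\qquad(\theta\ge0).
\end{equation}

\begin{lemma}\label{lem:linear}
Let $r=N(x)$ be large, let $0\le\theta\le2r^{1/5}$, and put $D=N(x)-N(x-Z)$. Then
\[
\PP(D\ge\delta)\ge c,\qquad\E\big[D^+G(\theta D);\,|Z|\le r^{1/4}\big]\ge c\beta(\theta).
\]
If moreover $|\nabla N(x)|\le1+r^{-1/2}$, then $\E[D^+G(\theta D)]\le C\beta(\theta)$.
\end{lemma}

\begin{proof}
After an orthogonal change of coordinates, $\nabla N(x)\cdot Z=pZ_1$ with $p=|\nabla N(x)|\ge1$. On $\Omega=\{|Z|\le r^{1/4}\}$, Taylor's theorem and homogeneity give $|D-pZ_1|\le C|Z|^2/r\le Cr^{-1/2}$. By \eqref{eq:G}, the contribution of $\Omega^c$ to any expectation in the lemma or in \eqref{eq:beta} is at most $\E[(1+K|Z|)e^{K\theta|Z|};\Omega^c]$. This tends to zero uniformly in $\theta$, because $\theta=o(|Z|)$ on $\Omega^c$ and $Z$ is bounded or Gaussian. It is therefore negligible compared with $\beta(\theta)\ge\beta(0)>0$.

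On $\Omega\cap\{Z_1\ge2\delta\}$ we have $D\ge Z_1-Cr^{-1/2}\ge Z_1/2\ge\delta$, and $G(\theta D)\ge G(\theta Z_1)/2$ by \eqref{eq:G}. With \eqref{eq:beta} this gives both lower bounds. If $p\le1+r^{-1/2}$, then $D\le Z_1+Cr^{-1/4}$ on $\Omega$. So $D^+G(\theta D)\le2(1+Z_1^+)G(\theta Z_1)$ there, and \eqref{eq:beta} gives the upper bound.
\end{proof}

\begin{proof}[Proof of sufficiency]
Put $\vartheta(r)=\min\{V'(r/2),r^{1/5}\}$. If $r=N(x)$ is large, $|Z|\le r^{1/4}$ and $D\ge0$, then $D\le r/2$, so
\[
U(x)-U(x-Z)=V(r)-V(r-D)\ge\vartheta(r)D .
\]
By Lemma \ref{lem:linear}, $\int(N(x)-N(y))^+J(x,dy)\ge b(r):=c\beta(\vartheta(r))$. The function $b$ is non-decreasing, and $1/b(r)\le C/\beta(V'(r/2))+Cr^{-6/5}$. If \eqref{eq:test} holds, Theorem \ref{thm:suff} applies with $W=N$.
\end{proof}

For necessity we start the process in a direction where the target is heaviest. We show that it stays close to such directions, and that it does not jump over the regions where it is slow. Put
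\[
f(y)=\frac{N(y)}{|y|}-1\ge0,\qquad\varphi(y)=f(y)\,\mathbb I_{\{|y|\ge1\}},\qquad\bar N=\max(N,1),\qquad h_R=h_{\{N\le R\}} .
\]
On the unit sphere $f$ is non-negative and has bounded second derivatives along great circles, so $|\nabla f|^2\le Cf$ there. For $\omega=y/|y|$ we have $\nabla N(y)=(1+f(\omega))\omega+\nabla f(\omega)$, with $\nabla f(\omega)\perp\omega$. Hence
\begin{equation}\label{eq:grad}
|\nabla N(y)|\le1+C\varphi(y)\qquad(|y|\ge1).
\end{equation}

\begin{lemma}\label{lem:angle}
If $V'$ is unbounded, there is $A>0$ such that $L(\varphi-A/\bar N)(x)\le0$ whenever $r=N(x)$ is large.
\end{lemma}

\begin{proof}
Write $e=x/|x|$ and $x+Z=\rho\omega$ with $\rho\ge0$ and $|\omega|=1$. Values $\rho<1$ make a non-positive contribution to $L\varphi(x)$, so condition on a value $\rho\ge1$. We have $|Z|^2=(\rho-|x|)^2+|x|\rho\,|\omega-e|^2$, and we claim that
\[
\E\big[|\omega-e|^2\,\big|\,\rho\big]\le\frac C{|x|\rho}.
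\]
This is immediate if $Z$ is bounded. If $Z$ is Gaussian, the conditional density of $\omega$ is proportional to $e^{-k|\omega-e|^2}$, with $k=|x|\rho/(2\sigma^2)$ large. Its integral over the sphere is at least $ck^{-(d-1)/2}$, and its integral against $|\omega-e|^2$ is at most $Ck^{-(d+1)/2}$. This proves the claim.

Now $f(\omega)\le f(e)+\nabla f(e)\cdot\omega+C|\omega-e|^2$. The linear term has conditional mean zero, because the conditional law of $\omega$ is invariant under orthogonal maps fixing $e$. Given $\rho$, the weight $w=G\big(U(x)-V(\rho(1+f(\omega)))\big)$ is a non-increasing function of $f(\omega)$. So $w$ and $f(\omega)$ have non-positive conditional covariance, and
\[
\E\big[(f(\omega)-f(e))\,w\,\big|\,\rho\big]\le\frac C{|x|\rho}\,\E[w\,|\,\rho].
\]
Integrating over $\rho$ gives $L\varphi(x)\le(C/r)\int J(x,dy)/\bar N(y)$.

Let $G_r=G(V(r)-V(r-\delta))$, which tends to infinity, and let
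\[
\mu=\int_{\{N\le r-\delta\}}\frac{J(x,dy)}{\bar N(y)} .
\]
Lemma \ref{lem:linear} gives $\mu\ge cG_r/r$. The same integral over $\{N>r-\delta\}$ is at most $G_r/(r-\delta)\le C\mu$. Thus $L\varphi(x)\le C\mu/r$. On the other hand, jumps that increase $N$ have weight at most one, so
\[
L(1/\bar N)(x)=\int\frac{r-\bar N(y)}{r\bar N(y)}\,J(x,dy)\ge\frac{\delta\mu}r-\frac{K\E|Z|}{r^2}\ge\frac{\delta\mu}{2r}.
\]
The last step uses $r\mu\to\infty$. Any large $A$ now works.
\end{proof}

\begin{lemma}\label{lem:noskip}
If $R$ is large, $V'(R)\le2R^{1/5}$ and $N(x)>R$, then
\[
\PP_x\big(h_R<\infty,\ N(Y_{h_R})\le R/2\big)\le1/R .
\]
\end{lemma}

\begin{proof}
By summing over the step at which the process enters $\{N\le R\}$, it suffices to show that
\[
J(x,\{N\le R/2\})\le R^{-1}J(x,\{N\le R\})\qquad\text{whenever }N(x)>R .
\]
For bounded $Z$ the left side vanishes, so let $Z$ be Gaussian. Let $y_0$ be a point of $\{N\le R/2\}$ nearest to $x$, and put $\Delta=|x-y_0|\ge R/(2K)$. Take the point at distance $R/(4K)$ from $y_0$ on the segment $[y_0,x]$. The unit ball about it lies in $\{N\le R\}$, and within distance $\Delta-R/(8K)$ of $x$. Hence
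\[
\gamma(x,\{N\le R/2\})\le CR^de^{-cR^2}\gamma(x,\{N\le R\}).
\]
By \eqref{eq:G}, the weights $G(U(x)-U(y))$ for $y\in\{N\le R\}$ differ by a factor of at most $e^{V(R)-V(0)}\le e^{2R^{6/5}}$. The claim follows for large $R$.
\end{proof}

\begin{proof}[Proof of necessity]
Suppose that the process is uniformly ergodic, so that every $h_R$ is almost surely finite. If $V'$ were bounded, then $-\log\pi(B(x,1))\le C(1+|x|)$. This contradicts Proposition \ref{prop:tail} with $a=1$, since $I_1(x)/|x|\to\infty$. So Lemma \ref{lem:angle} applies.

Call $R$ \emph{slow} if $V'(2R)\le R^{1/5}$. Let $R$ be large and slow, so that Lemma \ref{lem:noskip} applies to both $R$ and $R/4$. Start the process at a point $x$ with $f(x)=0$ and $N(x)>R$, and let $\tau=\inf\{t:\varphi(Y_t)>R^{-2/3}\}$. By Lemma \ref{lem:angle}, $(\varphi-A/\bar N)(X_n)$, stopped on entering $\{N\le R/4\}$, is a bounded supermartingale with negative initial value. Optional stopping and Lemma \ref{lem:noskip} give
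\[
R^{-2/3}\,\PP_x(\tau<h_{R/4})\le A\,\E_x\big[1/\bar N(Y_{\tau\wedge h_{R/4}})\big]\le A\Big(\frac8R+\frac4R\Big).
\]
So $\PP_x(\tau<h_{R/4})\le12AR^{-1/3}$.

Let $\mathcal G=\{R/4<N\le2R,\ \varphi\le R^{-2/3}\}$ and $y\in\mathcal G$. By \eqref{eq:grad}, $|\nabla N(y)|\le1+N(y)^{-1/2}$. A jump from $y$ that lowers $N$ by $D$ lowers $U$ by at most $V'(2R)D$, and $V'(2R)\le2N(y)^{1/5}$. Jumps that raise $N$ have weight at most one. So Lemma \ref{lem:linear} gives a constant $C_1$ with
\[
\int|N(y')-N(y)|\,J(y,dy')\le C_1\beta(V'(2R))\qquad(y\in\mathcal G).
\]
Put $t_R=R/(16C_1\beta(V'(2R)))$ and $\varsigma=\inf\{t\ge h_R:Y_t\notin\mathcal G\}$. Let $\mathcal V$ be the total variation of $N(Y_t)$ over $[h_R,\varsigma\wedge(h_R+t_R)]$. By \eqref{eq:comp}, $\E_x[\mathcal V]\le R/16$. Hence the event
\[
\{N(Y_{h_R})>R/2\}\cap\{\tau\ge h_{R/4}\}\cap\{\mathcal V<R/4\}
\]
has probability at least $1-R^{-1}-12AR^{-1/3}-1/4\ge1/2$.

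On this event, suppose that $\varsigma\le h_R+t_R$. Then $R/4<N(Y_t)<5R/4$ on $[h_R,\varsigma]$, so $\varsigma<h_{R/4}\le\tau$. This gives $Y_\varsigma\in\mathcal G$, a contradiction. Thus $h_{R/4}\ge\varsigma>h_R+t_R$ on the event, and
\[
\E_x[h_{R/4}-h_R]\ge t_R/2 .
\]

Fix a large $j_0$, and sum this bound over the slow values $R=4^j$ with $j>j_0$ and $4^j<N(x)$. The time intervals do not overlap, so the sum is at most $\E_x[h_{4^{j_0}}]$, which is bounded in $x$ by Lemma \ref{lem:hit}(i). Letting $x\to\infty$ along a ray on which $f=0$, we find that $\sum4^j/\beta(V'(2\cdot4^j))$, taken over slow $4^j$, converges. If $4^j$ is not slow, the corresponding term is at most $C4^{-j/5}$. So the full series converges. Since $\beta\circ V'$ is non-decreasing, this implies \eqref{eq:test}.
\end{proof}

\section{Proof of Proposition \ref{prop:ridge}}\label{app:ridge}

We build a potential with a narrow valley along the first axis. Choose $\epsilon\in(0,1)$ with
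\begin{equation}\label{eq:eps}
1+(d-1)(1-\epsilon)>c_0^2/8 .
\end{equation}
For $j\ge0$ put $r_j=2^j$, $\theta_j=c_0\sqrt{\log r_j}$ and $A_j=\theta_j+r_j^{1-\epsilon}$. Let $V$ be the continuous function that vanishes on $[0,2]$ and has slope $\theta_j$ on $[r_j,r_{j+1}]$. Let $l_j$ be the affine function that agrees with $V$ on $[r_j,r_{j+1}]$. Then $V=\sup_jl_j$ and $V(r)\sim c_0r\sqrt{\log r}$. For $x=(s,w)\in\R\times\R^{d-1}$ define the convex function
\[
U(s,w)=\sup_{j\ge0}\big\{l_j(|s|)+A_j|w|\big\}.
\]
Since $A_j\ge\theta_j$, we have $U(x)\ge V(|s|+|w|)\ge V(|x|)$, with equality when $w=0$. This gives the stated lower limit.

For $i\ge1$ and $s\ge0$,
\[
V(s)-l_i(s)\ge l_{i-1}(s)-l_i(s)=(\theta_i-\theta_{i-1})(r_i-s),
\]
and $(\theta_i-\theta_{i-1})r_i/A_i\to\infty$. So $U$ is finite everywhere.

Fix a large $j$, write $r,\theta,A$ for $r_j,\theta_j,A_j$, and let $D=\{5r/4\le s\le7r/4,\ |w|\le1\}$. On $D$ the supremum defining $U$ is attained at $j$. Indeed, for $i<j$ we have $l_i(s)\le l_j(s)$ and $A_i\le A_j$. For $i>j$ we have $r_i-s\ge r_i/8$, so $l_i(s)+A_i\le V(s)=l_j(s)$. Thus $U(s,w)\ge l_j(s)+A|w|$ everywhere, with equality on $D$.

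It follows that, for $x=(s,w)\in D$,
\[
J(x,ds'\,dw')\le\tilde J(x,ds'\,dw'):=e^{\theta(s-s')/2}\,e^{A(|w|-|w'|)/2}\,\gamma(x,ds'\,dw'),
\]
with equality on $D$. The measure $\tilde J(x,\cdot)$ is a product measure, and its mass $\tilde\lambda(x)$ is of order $e^{\theta^2/8}e^{A|w|/2}A^{1-d}$. In particular,
\begin{equation}\label{eq:ridge}
\lambda(x)\le Cr^{c_0^2/8}A^{1-d}\qquad\text{if }x\in D\text{ and }|w|\le1/A .
\end{equation}
Under $\tilde J(x,\cdot)/\tilde\lambda(x)$ the coordinate $s'$ has law $\mathcal N(s-\theta/2,1)$. The density of $w'$ is at most $CA^{d-1}e^{-A|w'|/2}$, and it is at least $cA^{d-1}$ on $\{|w'|\le1/A\}$.

For $B\subset D$ we have $\Gamma(x,B)\ge\tilde J(x,B)/\tilde\lambda(x)$. So from any $x\in D$ with $|s-3r/2|\le r/8$, the next state satisfies $|s'-s|\le\log r$ and $|w'|\le1$ with probability at least $1-r^{-2}$. It satisfies $|s'-s|\le\log r$ and $|w'|\le1/A$ with probability at least $c$.

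Start at $x=(3r/2,0)$. For each $1\le i\le r/(8\log r)$, with probability at least $c/2$ the states $X_0,\dots,X_i$ lie in $D$ and \eqref{eq:ridge} applies to $X_i$. Adding the expected holding times gives
\[
\E_x[h_{B(0,1)}]\ge\frac{c\,r^{1+(d-1)(1-\epsilon)-c_0^2/8}}{\log r}.
\]
By \eqref{eq:eps} this is unbounded in $j$, so Lemma \ref{lem:hit}(i) excludes uniform ergodicity. \qed

\section{Proof of Proposition \ref{prop:sectors}}\label{app:sectors}

We place infinitely many slow regions in disjoint narrow sectors. Each contributes a fixed amount to the integral \eqref{eq:test}, but the process cannot easily pass from one sector to another.

\emph{Step 1: The two potentials.} Here $\beta(\theta)$ is of order $\theta^{-3/2}e^{\theta/2}$ for $\theta\ge1$. Put
\[
\theta_j=10^j,\qquad r_j=\beta(\theta_j),\qquad\epsilon_j=\frac{\beta(\theta_j)}{\beta(\theta_j+j)}\le Ce^{-j/2}.
\]
Let $\omega_j$ be the unit vector with argument $2^{-j}$, and let $S_j(n)$ be the closed sector of half-angle $n3^{-j}$ about $\omega_j$. All sums run over $j\ge j_0$, where $j_0$ is large. In particular, the sectors $S_j(4)$ meet only at the origin. Define
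\[
H(p)=\frac{|p|^2}2+\sum_jr_j\max\big\{0,\ \omega_j\cdot p-\theta_j,\ 2(|p|-\theta_j-j)\big\},\qquad U(x)=\sup_p\{p\cdot x-H(p)\}.
\]
The sum is locally finite. Let $H_0(\rho)$ be obtained from $H$ by replacing both $|p|$ and $\omega_j\cdot p$ by $\rho$, and put $V(r)=\sup_{\rho\ge0}\{\rho r-H_0(\rho)\}$. The functions $U(x)$ and $V(|x|)$ are conjugates of finite $1$-strongly convex functions that vanish at the origin. So they are non-negative, convex and superlinear, with $1$-Lipschitz gradients.

Call $j$ \emph{special} at $p$ if the middle entry attains the $j$th maximum. This forces
\[
\theta_j\le\omega_j\cdot p\le|p|\le\theta_j+2j .
\]
So at most one index is special at $p$. If $j$ is special, the angle between $p$ and $\omega_j$ is at most $C\sqrt{j/\theta_j}\le3^{-j}$, that is, $p\in S_j(1)$. For $p\ne0$, the relation $p=\nabla U(x)$ is equivalent to
\begin{equation}\label{eq:subdiff}
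x=p+\sum_jr_jv_j ,
\end{equation}
where $v_j$ is a convex combination of those vectors among $0,\ \omega_j,\ 2p/|p|$ whose entries attain the $j$th maximum.

Since $H(p)\le H_0(|p|)$, we have $U(x)\ge V(|x|)$. Given $r>0$, let $\rho=V'(r)$. Choose $j$ with $\rho\in[\theta_j,\theta_j+2j]$ if there is one, and any $j$ otherwise. The same entries attain the maxima in $H(\rho\omega_j)$ as in $H_0(\rho)$. So $\rho\omega_j=\nabla U(r\omega_j)$ and $U(r\omega_j)=V(r)$. Both potentials therefore have profile $V$.

The slope of $H_0$ exceeds $r_j$ on $(\theta_j,\infty)$, so $V'\le\theta_j$ on $[0,r_j]$. Hence $\int_{r_j/2}^{r_j}dr/\beta(V'(r))\ge1/2$ for every $j$. By Theorem \ref{thm:test}, the LBMJP with potential $V(|x|)$ is not uniformly ergodic. It remains to show that the one with potential $U$ is.

\emph{Step 2: Geometry of $U$.} Let $|x|$ be large and $p=\nabla U(x)$. We draw three consequences from \eqref{eq:subdiff}.
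\begin{enumerate}
\item[(i)] If $j$ is special at $p$, then $x\in S_j(1)$. If no index is special, then $H$ agrees near $p$ with the radial convex function obtained by deleting the middle entries, so $U$ agrees at $x$ with the conjugate of that function. Hence $U$ coincides with one radial function outside $\bigcup_jS_j(1)$.
\item[(ii)] If $|p|>\theta_j+2j$, then $|x|\ge x\cdot p/|p|\ge2r_j$. So $|p|\le C\log|x|$, and $c|x|\le U(x)\le|p||x|\le C|x|\log|x|$.
\item[(iii)] Suppose that $|p|<\theta_j$, or that $|p|<\theta_j+j$ and $x\notin S_j(1)$. Then $v_i=0$ for all $i\ge j$. So $|x|\le Cr_{j-1}$, and $U(x)\le u_j:=C_0\theta_jr_{j-1}$ for a suitable constant $C_0$.
\end{enumerate}

\emph{Step 3: A Lyapunov function.} Let $\chi_j\in[0,1]$ be a smooth function of the argument that equals $1$ on $S_j(2)$, vanishes off $S_j(3)$, and has second derivative bounded by $C9^j$. Put
\[
\Psi_j(u)=\frac{(\min(u,u_{j+1})-u_j/2)^+}{u_{j+1}},\qquad F=1-(1+U)^{-1/2}+\sum_j(\chi_j+\epsilon_j)\,\Psi_j(U).
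\]
Then $F\ge0$. It is bounded, because $\sum_j\chi_j\le1$ and $\sum_j\epsilon_j<\infty$.

Let $|x|$ be large, with $u_j<U(x)\le u_{j+1}$, and let $p=\nabla U(x)$. Freeze the angular factors at $x$ by setting $\Psi(u)=1-(1+u)^{-1/2}+\sum_i(\chi_i(x)+\epsilon_i)\Psi_i(u)$. Then
\begin{equation}\label{eq:split}
F(y)-F(x)=\Psi(U(y))-\Psi(U(x))+\sum_i(\chi_i(y)-\chi_i(x))\Psi_i(U(y)).
\end{equation}
Since $|U(x)-U(x-Z)-p\cdot Z|\le1/2$, a jump changes $U$ by at most $C\log|x|$, and
\[
\lambda(x)\le C\beta(|p|),\qquad\int(U(x)-U(y))^+J(x,dy)\ge c|p|\beta(|p|).
\]
On $[U(x)/2,U(x)]$ the slope of $\Psi$ is at least $(\chi_j(x)+\epsilon_j)/u_{j+1}+cU(x)^{-3/2}$. By (iii), whether or not $x\in S_j(1)$,
\[
(\chi_j(x)+\epsilon_j)\,|p|\,\beta(|p|)\ge\theta_jr_j\ge cu_{j+1}.
\]
Jumps that raise $U$ have total rate at most one, and the slope of $\Psi$ at $u$ is at most $C/u$. So the integral of $\Psi(U(y))-\Psi(U(x))$ against $J(x,dy)$ is at most
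\[
-c-c\lambda(x)U(x)^{-3/2}+\frac{C\log|x|}{|x|}.
\]

In the last sum of \eqref{eq:split} only indices $i\le j+1$ contribute. For these, $9^i\le C|p|\le C\log|x|$, so $3^{-i}$ is much larger than the angular width of $B(x,1)$. If $\chi_i$ is not constant on $B(x,1)$, this ball therefore lies in $S_i(4)\setminus S_i(1)$, where $U$ is radial by (i). Both $J(x,\cdot)$ and $\Psi_i(U)$ are then symmetric on the ball under reflection in the line $\R x$. Pairing each point with its reflection, and using the bound on the second derivative of $\chi_i$, shows that the $i$th term contributes at most $C9^i\lambda(x)/|x|^2$. The whole sum contributes at most $C\lambda(x)\log|x|/|x|^2$, which is $o(\lambda(x)U(x)^{-3/2})$ by (ii).

Hence $LF\le-c$ outside a bounded set, and Lemmas \ref{lem:hit}(ii) and \ref{lem:rw} give uniform ergodicity. \qed

\end{document}
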